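# Chaotic Y chromosomes driven by periodic X chromosomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Y chromosomes of the XY-logistic map have been reported never to evolve chaotically. We show that this holds near the state with three X chromosomes per Y, but fails globally. For a set of fertilities of positive measure accumulating at $r=4$, and a set of initial populations of positive area, X converges to a stable cycle while Y has a positive Lyapunov exponent. The proof is analytical.

## I. Introduction

LOBO, FRANCO, SOTOMAYOR and COSTA [1] modelled the sex chromosomes by two coupled logistic maps. They found numerically that the Lyapunov exponent $\lambda_y$ is negative for fertilities between 2 and 4, and concluded from a comparison of parabolas that Y cannot be chaotic.

Their model is a master–slave pair of identical logistic maps with coupling $1/2$. The classical stability analysis [2,3] gives $\lambda_y=\lambda_x-\ln2$ on the synchronized state. BAIA *et al.* [4] recently studied such pairs at $r=4$, where $1/2$ is the synchronization threshold. CABY *et al.* [5] and GIANFELICE [6] proved results on invariant measures, in limits of the coupling or under random driving. VIANA [7] and GAO and SHEN [8] obtained positive slave exponents, with a chaotic master and an independently tuned slave. None of these works decides whether Y can be chaotic in the one-parameter model of [1].

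Here we prove that it can, even while X is periodic. We use NEWHOUSE's gap lemma [9], the rescaling near a homoclinic tangency [10], and JAKOBSON's theorem [11]. We also use the periodic windows that accumulate at a saddle-node, a setting studied by HOMBURG and YOUNG [12].

Sec. II puts the model in normal form and Sec. III states the result. Sec. IV identifies the constraint that does hold. Sec. V contains the proof, and Sec. VI discusses its scope.

## II. XY-Logistic Model

For fertility $0<r\le4$ and population threshold $k$, the model acts on $[0,3k]\times[0,k]$ by

$$x_{i+1}=rx_i\Big(1-\frac{x_i}{3k}\Big),\qquad y_{i+1}=r\,\frac{x_i/3+y_i}{2}\Big(1-\frac{x_i/3+y_i}{2k}\Big).$$

The exponents $\lambda_x$ and $\lambda_y$ are the limits of $i^{-1}\ln|\partial x_i/\partial x_0|$ and $i^{-1}\ln|\partial y_i/\partial y_0|$. Put

$$\beta=\frac r2,\quad c=\beta-\beta^2,\quad X=\beta\Big(1-\frac{2x}{3k}\Big),\quad V=\frac\beta2\Big(1-\frac{x}{3k}-\frac yk\Big).$$

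With a subscript $+$ for the next generation, the model becomes

$$X_+=f(X)=X^2+c,\qquad V_+=V^2+\frac{X_++c}{4}.\tag{1}$$

The limit $r\to4$ is $c\to-2$. The map of $V$ along an orbit segment of $X$ is called a *fibre map*. A *pass* is a time at which $X$ is close to 0.

Let $\varepsilon=\sqrt{\beta(2-\beta)}$, $\rho(X)=\sqrt{\beta^2-X^2}$, $d=V-X/2$ and $e=d/\rho(X)$. Thus $d=0$ means $x=3y$. Substitution gives

$$d_+=d(X+d),\qquad \rho(X_+)=\rho(X)\sqrt{X^2+\varepsilon^2},\qquad e_+=e\,\frac{X+d}{\sqrt{X^2+\varepsilon^2}}.\tag{2}$$

The slope $S$ of a curve $V=V(X)$ transforms as

$$S_+=\frac VX S+\frac14,\qquad\text{that is,}\qquad S_+-\frac12=\frac VX\Big(S-\frac12\Big)+\frac d{2X}.\tag{3}$$

## III. Chaos in the Y chromosomes

**Theorem.** *Every interval $(r_1,4)$ contains a set of fertilities of positive Lebesgue measure with the following property. On a set of initial conditions of positive area in $(0,3k)\times(0,k)$, the sequence $x_i$ converges to an attracting cycle and*

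$$\lambda_x<0<\lambda_y .$$

*Sampled once per period of the cycle, $y_i$ is distributed according to an absolutely continuous probability measure.*

The difficulty is that one parameter must keep X in a narrow periodic window and also place Y at a tangency. We construct windows in which a critical value of the fibre map crosses a horseshoe. Three known facts are used.

**(A)** Compositions of quadratic polynomials, including all fibre maps, have negative Schwarzian derivative. Their monotone branches expand the hyperbolic metric of intervals. They also increase the cross-ratio $|I||G|/(|L||R|)$, where $I\setminus G=L\cup R$ [13, Ch. IV].

**(B)** Suppose a Cantor set is built by repeatedly removing one gap from each interval, with both remaining pieces at least $\tau$ times as long as the gap. Then its *thickness* is at least $\tau$. Two Cantor sets whose thicknesses have product greater than 1 intersect, unless one lies in a complementary interval of the other [9,10].

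**(C)** Consider an analytic family of unimodal maps with negative Schwarzian derivative, a nondegenerate critical point and a repelling boundary fixed point. Suppose an iterate of the critical point crosses an interior repelling fixed point with nonzero speed as the parameter varies. Then, for a set of parameters of positive measure, the map has an ergodic absolutely continuous invariant probability with positive Lyapunov exponent [11,14,15; 13, Ch. V].

## IV. Mathematical constraints

The conclusion of [1] is correct near $x=3y$.

**Proposition.** *Let $r<4$, $|X_0|<\beta$ and $|e_0|\le\varepsilon^2/32$. Then $y_i-x_i/3\to0$ exponentially, and the upper exponent of Y is at most $\ln(1-\varepsilon^2/16)$.*

*Proof.* We have $\rho\le2$ and $X^2+\varepsilon^2\le4$. Hence $|d|\le\varepsilon^2/16$ and $\sqrt{X^2+\varepsilon^2}-|X|\ge\varepsilon^2/4$. By (2), both $|e_+/e|$ and $|\partial e_+/\partial e|$ are at most $1-\varepsilon^2/16$. Now iterate. ∎

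Away from passes, $|e|$ is almost conserved.

**Lemma 1.** *Let $X_0,\dots,X_m$ be an orbit, $\eta=\sum_{j<m}\varepsilon/|X_j|$, and $|e_0|\le M\varepsilon$ with $M$ fixed. As $\eta\to0$,*

$$e_m=\pm e_0(1+O(\eta)),\qquad \frac{\partial e_m}{\partial e_0}=\pm(1+O(\eta)),\qquad \max_{j<m}\Big|\frac{d_j}{X_j}\Big|=O(\eta).$$

*The sign is that of $\prod_{j<m}X_j$.*

*Proof.* By (2), one step multiplies $e$ by $\operatorname{sgn}(X)(1+d/X)(1+\varepsilon^2/X^2)^{-1/2}$. The derivative is the same with $2d$ in place of $d$. Induction gives $|e_j|\le2M\varepsilon$, so $|d_j|\le4M\varepsilon$. Multiplying the factors gives the claims. ∎

## V. Analytical construction

### A. A Cantor set of Y values

Let $I=[-0.52,-0.42]$ and $J=[-0.01,\sqrt2]$. A *block* ending at $X\in J$ is defined backwards. Take $a$ steps along the positive branch of $f^{-1}$, one along the negative branch, and one more to either of two points $\pm b(X)$. Both choices give the same fibre map $g_X$. Put $\nu=4^{-a-3}$.

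**Lemma 2.** *For a suitable $a$ and all $c$ close to $-2$:*

1. *$2^{-a}/3<b(X)<0.01$, and $0<|g_X'|\le\nu$ on $I$.*
2. *$g_X(I)\subset I$ for $|X|\le0.01$, and $g_{\sqrt2}>-0.15$ on $I$.*
3. *A block maps curves with values in $I$ and $|S|\le1$ to curves with $S\in[1/8,3/8]$.*

*Proof.* By compactness it suffices to prove these with room to spare at $c=-2$. There $X=2\cos\theta$, the angle doubles, and $V_+=V^2-\sin^2\theta$. Number the times of the block $-2,\dots,a$. Then $\theta_j=2^{j-a}\theta_a$ for $j\ge0$, and $b=2\sin(\theta_0/4)$, which gives the bounds on $b$.

Take $a=2^u$ with $u$ large. For $V_{-2}\in I$ we get $V_{-1}=V_{-2}^2-1+o(1)$ and $V_0\in[0.53,0.68]$. Moreover,

$$V_j=V_0^{2^j}(1+o(1))\qquad(0\le j\le u+1).$$

Indeed, each step makes a relative error $\theta_j^2/V_j^2=O(a^2\,1.06^{-2a})$, which later squarings amplify at most $2a$ times. Since $0.68^2<1/2$, it follows that $0<V_{u+1}<\sin\theta_{u+1}$. Using $\sin^2\theta_{j-1}<\sin\theta_j$, induction gives

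$$-\sin^2\theta_{j-1}<V_j<0\qquad(u+2\le j\le a).$$

So no $V_j$ vanishes, and

$$|g_X'|=\prod_{j=-2}^{a-1}|2V_j|\le2^{a+2-(a-u-2)(a-u-1)}<\nu.$$

Item 2 follows from $V_a=V_{a-1}^2+X/4-1/2$ and $|V_{a-1}|<0.15$.

For item 3, start with slope 0. Then $S_{-1}=1/4$. Afterwards $|V_j/X_j|\le1/2$, and $|V_{a-1}/X_{a-1}|\le1/8$. By (3), $|S_j|\le1/2$ and $|S_a-1/4|\le1/16$. An initial slope $S$ adds $Sg_X'/(f^{a+2})'$. This is at most $\nu$ in modulus, because $|(f^{a+2})'|=2^{a+2}\rho(X)/\rho(b)>1$. ∎

For $\omega\in\{\pm\}^{\mathbb N}$ put $X^{(0)}=X$, $X^{(i)}=\omega_i\,b(X^{(i-1)})$, and

$$V_\omega(X)=\lim_{l\to\infty}g_{X^{(0)}}\circ\cdots\circ g_{X^{(l-1)}}(I).$$

These curves depend continuously on $c$, and their difference quotients lie in $[1/8,3/8]$.

Item 3 gives $g_b(V)-g_{-b}(V)\ge b/4$, which far exceeds $\nu$. Hence $\mathcal C(X)=\{V_\omega(X)\}_\omega$ is a Cantor set, and $\omega\mapsto V_\omega(X)$ is injective. Each cylinder splits into two with disjoint convex hulls, and $\operatorname{diam}\mathcal C(X)$ is bounded below.

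The compositions have bounded distortion, since the maps contract uniformly and $g''/g'$ is bounded. So there is $\tau_0>0$, independent of $c$, such that each cylinder has at least $\tau_0$ times the diameter of its parent. In particular, every cylinder has thickness at least $\tau_0$.

### B. A thick horseshoe at a saddle-node

For $10\le s\le16$ let

$$Q(z)=\frac{z^2(s-z^2)}{\sqrt{1+s^2}}.$$

On $(0,\sqrt s)$ this map is unimodal, with maximum $Q_*=s^2/(4\sqrt{1+s^2})$. Its least positive fixed point $p\in(1,1.2)$ is repelling. The other preimage of $p$ is $\bar p=\sqrt{s-p^2}\in(2.9,3.9)$.

We have $Q_*<\bar p$ at $s=10$ and $Q_*>\bar p$ at $s=16$. Just above the last $s$ where equality holds, the gap $G=\{z>0:Q(z)>\bar p\}$ is nonempty and arbitrarily short. Fix such an $s$ for which the cross-ratio of $G$ in $[p,\bar p]$ is less than $\tau_0/4$. By density we may also require

$$2^h\sqrt{1+s^2}=q\equiv1\pmod4$$

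for some integers $h\ge1$ and $q$.

Through Sec. V D, $o(1)$ refers to $n\to\infty$, and $\asymp$ means that a ratio is bounded above and below by positive constants. Put

$$F=f^{2n+2+h},\qquad U=[-4^{-n}/n,\ 4^{-n}/n].$$

**Lemma 3.** *For large $n$ there is a parameter $\hat c$, with $\varepsilon\sim2^{-n-1}\pi$, such that:*

1. *On $U$ we have $F''\asymp8^n$ and $\partial_cF>0$. Also $F(\xi)\ge\xi$, with equality only at one point $\hat\xi\asymp8^{-n}$.*
2. *The fibre map from $\xi\in U$ to $F(\xi)$, written in $z=V/\varepsilon$, tends to $Q$ in $C^1$ on compact sets, uniformly in $\xi$.*
3. *$f^{n+1}(\xi)/\varepsilon=s-w+o(1)$ whenever $w=4\pi^{-2}8^n\xi^2$ is bounded.*

*Proof.* Let $L_c$ be the entire function linearizing $f$ at $\beta$, so that $L_c(2\beta t)=f(L_c(t))$, $L_c(0)=\beta$ and $L_c'(0)=-1$. It is analytic in $c$, and $L_{-2}(t)=2\cos\sqrt t$. Note that $f(X)=-(\beta-X^2-\varepsilon^2)$ and that $f$ is even. For complex $X,\varepsilon=O(2^{-n})$ and $2\le j\le n+O(1)$, this gives

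$$f^j(X)=2\cos\Big(2^{j-1}\sqrt{X^2+\varepsilon^2}\Big)+O(n4^{-n}).\tag{4}$$

Parametrize by $\varepsilon=2^{-n-1}\pi[1+2^{-n-1}(t-s)]$, so that $c$ increases with $t$. By (4), $f^{n+1}(\xi)/\varepsilon\to s-t-w$. Applying (4) again, $F$ is an analytic function of $(t,w)$ converging locally uniformly to

$$2\cos\Big(2^{h-1}\pi\sqrt{1+(s-t-w)^2}\Big).$$

This limit vanishes at $(0,0)$, and both its partial derivatives there are positive because $q\equiv1\pmod 4$. Cauchy's estimates give $F''\asymp8^n$ and $\partial_cF>0$ on $U$ for small $t$.

The quantity $\min_U(F(\xi)-\xi)$ therefore increases with $t$, and it vanishes at some $t=o(1)$. This defines $\hat c$ and proves items 1 and 3.

For $\xi\in U$, both $\xi$ and $F(\xi)$ are $o(\varepsilon)$. The orbit makes a second pass at $\varepsilon(s+o(1))$. Since $q$ is odd, (4) keeps all its other points away from 0. So Lemma 1 applies between passes, with $\eta=O(n\varepsilon)$.

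By (2), a pass at $X=\varepsilon u$ followed by such a stretch acts on $\zeta=d/\varepsilon$, in the $C^1$ limit, as

$$\zeta\mapsto\pm\frac{\zeta(\zeta+u)}{\sqrt{1+u^2}}.$$

The sign is negative in both stretches. The first contains exactly one negative $X$. For the second, $2\cos(2^{h-1}\pi\sqrt{1+u^2})$ is decreasing at $u=s$. Composing the maps for $u=0$ and $u=s$ gives $Q$. ∎

Choose an open interval $T\supset[p,\bar p]$ with $\overline T\subset(0,Q_*)$ such that both inverse branches of $Q|_{(0,\sqrt s)}$ map $\overline T$ into $T$. For large $n$ the same holds for the left and right inverse branches $\varphi^\xi_-,\varphi^\xi_+$ of the fibre maps in item 2. It also holds for $c$ near $\hat c$, with $\varepsilon$ frozen at its value at $\hat c$. By (A), these branches contract the hyperbolic metric of $T$ uniformly.

For $c=\hat c$, $|\xi|\le\hat\xi$ and $\iota\in\{\pm\}^{\mathbb N_0}$, set

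$$\kappa_\iota(\xi)=\lim_{j\to\infty}\varphi^{\xi}_{\iota_0}\circ\varphi^{F(\xi)}_{\iota_1}\circ\cdots\circ\varphi^{F^j(\xi)}_{\iota_j}(p).$$

This function is even. It is $C^1$, because $|(F^j)'|\le1$ and so the differentiated series converges geometrically.

Over each point $F^j(0)$, the hull and first gap of the resulting Cantor set are within $o(1)$ of $[p,\bar p]$ and $G$. Every gap of $K=\{\kappa_\iota(0)\}_\iota$ is a pull-back of such a first gap. By (A), **$K$ has thickness at least $4/\tau_0$**.

### C. The two Cantor sets meet

**Lemma 4.** *For large $n$ and $c=\hat c$, there is an orbit $X_0,\dots,X_m=0$, with $X_0\in(0,\sqrt2)$ and no earlier zero, whose fibre map $\Gamma$ satisfies*

$$\Gamma(V_\omega(X_0))=\sigma\varepsilon\,\kappa_\iota(0)$$

*for some $\omega$, $\iota$ and $\sigma=\pm1$. At this point $\Gamma'\ne0$, and slopes $|S|\le1$ are mapped to slopes $1/2+o(1)$.*

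*Proof.* By Lemma 2, the increasing function $H_\omega(X)=V_\omega(X)+X/2$ has exactly one zero in $(0,\sqrt2)$. Different sequences $\omega$ give different zeros. At $c=-2$ we can therefore choose $\omega^0$ whose zero $X_*$ is not one of the countably many preimages of 0.

Put $\mu=2/\sqrt{4-X_*^2}$. At $c=\hat c$, the interval

$$J_n=\{X:\ 3/2\le\mu H_{\omega^0}(X)/\varepsilon\le5/2\}$$

has length $\asymp\varepsilon$ and tends to $X_*$.

*Reaching 0.* In the angle $\theta=\arccos(X/\beta)$, the map $f$ expands by $2|X|/\sqrt{X^2+\varepsilon^2}\le2$. The integral over $[0,\pi]$ of the deficit from 2 is $2(\pi-\arccos(c/\beta))\le C\varepsilon$. Thus an interval of angular length $\ell$ that avoids 0 has an image of length at least $2\ell-C\varepsilon$.

Over any fixed number of initial steps, the expansion of $J_n$ tends to 2 per step. Its length therefore exceeds $2C\varepsilon$ after boundedly many steps, and from then on $\ell-C\varepsilon$ at least doubles. So the first $m$ with $0\in f^m(J_n)$ satisfies $2^m=O(1/\varepsilon)$. Also $m\to\infty$. Take $X_0\in J_n$ with $X_m=0$.

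*Applying Lemma 1.* By (2),

$$\beta=\rho(X_m)\le2^{m-j}\sqrt{X_j^2+\varepsilon^2}.$$

Hence $\varepsilon/|X_j|=O(2^{-j})$ for all $j$ beyond a fixed index. For fixed $j$, $X_j$ has a nonzero limit. Therefore $\sum_{j<m}\varepsilon/|X_j|\to0$.

If $V+X_0/2=O(\varepsilon)$, then $d_1=(V-X_0/2)(V+X_0/2)=O(\varepsilon)$. Lemma 1, started at $X_1$, gives a sign $\sigma$ such that

$$\Gamma(V)=\sigma\mu\,(V+X_0/2)(1+o(1)),\qquad\Gamma'(V)=\sigma\mu(1+o(1)).$$

The slope at $X_1$ is bounded. After that, (3) gives $|S_+-\frac12|\le\frac34|S-\frac12|+o(1)$, which proves the claim about slopes.

*Applying the gap lemma.* Take the smallest cylinder of $\mathcal C(X_0)$ that contains $V_{\omega^0}(X_0)$ and has diameter at least $10\varepsilon/\mu$. Its diameter is at most $10\varepsilon/(\mu\tau_0)$, so the estimates for $\Gamma$ hold on its hull.

Its image under $\sigma\Gamma/\varepsilon$ has thickness at least $\tau_0/2$ and diameter greater than 9. The image contains a point within $o(1)$ of $[3/2,5/2]$, which lies in the hull of $K$. That hull has length less than 3, so the image also has a point outside it. Thus neither set lies in a complementary interval of the other, and (B) shows that they meet. ∎

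### D. From the horseshoe back to the critical point

**Lemma 5.** *Let $n$ be large, $c=\hat c$, $X\in[-0.01,0]$ and $X^c=\sqrt{X-c}$. Then $(X^c,0)$ has a backward orbit, along which neither coordinate vanishes again, that reaches a point $(W,\varepsilon z)$ with $z\in T$ and $W\in U$, $W>\hat\xi$. For fixed $n$, the number of steps is bounded and $W$ stays away from $\hat\xi$.*

*Proof.* By (4), $f^{n+1}$ decreases on $[0,\varepsilon]$ from $\varepsilon(s+o(1))$ to $2\cos(\pi/\sqrt2)+o(1)<-1$. Let $\psi$ be its inverse, and put $W_1=\psi(X)$ and $W_{i+1}=\psi(W_i)$. Then $0<W_1<\varepsilon$ and $f^n(W_1)=X^c$. By Lemma 3, $W_i\asymp8^{-n/2}=o(\varepsilon)$ for $i\ge2$. Each pass $W_i$ is followed by one point near $-2$, and then by points greater than $1.4$.

Pull back $V=0$ along this orbit by

$$V=\pm\sqrt{V_+-(X_++c)/4}.$$

Take the sign of the current $X$ between passes, and the negative sign at passes. Note that $X_++c<0$, since $X_+\le f^2(0)<-c$.

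Between passes $d_+<0$, so $|V|<|X|/2$. Also $|X+d|=|V+X/2|\ge1.3$. This is checked as follows:

- The first step back from $(X^c,0)$ has $V>0.38$ and $X>1.84$.
- The first step back from a pass has $V+X/2=\sqrt2+o(1)$.
- All later steps have $|V|\ge\sqrt{V_+}>0.6$ and $|X|>1.8$.

Thus $|d|$ shrinks by a factor of at least $1.3$ per backward step. At the point near $-2$ we have $d>0$. So at the preceding pass $V^2=W_i^2/4+d_+$ is positive and $o(1)$. This closes the induction.

By (2) and the geometric decay of $|d|$, each stretch changes $|e|$ by a bounded factor. The factor is $1+o(1)$ for every stretch after the first. Write $V=\varepsilon z_i$ at $W_i$. Then (2) gives

$$z_1^2\asymp1/\varepsilon,\qquad z_{i+1}^2=(1+o(1))\Big(|z_i|+\frac{W_i}{2\varepsilon}\Big)+o(1),$$

uniformly in $i$. After $O(\ln n)$ passes, $|z_i|\in[1/2,2]$. At that last pass choose the positive sign instead.

The image under $F$ of $U\cap(\hat\xi,\infty)$ extends from $\hat\xi$ to a point of order $2^{-n}/n^2$, so it contains $W_i$. Continue backwards along the positive branch of $F^{-1}$, using the left fibre branch. The left inverse branch of $Q$ attracts $[1/2,2]$ to $p$. So a fixed positive number of such steps brings $z$ into $T$. ∎

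### E. Closing the cycle

Fix $n$ large. Constants may now depend on $n$.

Given $l$ and $\xi$ near 0, go backwards from $\xi$ as follows:

1. Follow the branch of Lemma 4.
2. Follow $l$ blocks, with signs $\omega_1,\dots,\omega_{l-1},-$.
3. Take one positive step to $X^c$.
4. Follow the branch of Lemma 5 to a point $W(\xi,c)$.

This takes $(a+2)l+O(1)$ steps, and it is analytic for $(\xi,c)$ near $(0,\hat c)$. The fibre map from $X^c$ to $\xi$ is even in $V$, and has the form

$$P(V,\xi,c)=v(\xi,c)+A(\xi,c)V^2+O(V^4),\qquad A\neq0.$$

**The crossing.** The critical value enters the first block at $(X^{(l)}+c)/4\in I$, with slope $1/4$. For large $l$, Lemmas 2 and 4 give

$$v(0,\hat c)=\sigma\varepsilon\kappa_\iota(0)+O(\nu^l).$$

They also give $\partial_\xi v(\xi,\hat c)\in[1/4,3/4]$ on a neighbourhood of 0 that is independent of $l$. Since $\kappa_\iota'(0)=0$, the function $v(\cdot,\hat c)-\sigma\varepsilon\kappa_\iota$ has a simple zero

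$$\xi^{(l)}=O(\nu^l).\tag{5}$$

Restrict $\xi$ to a small neighbourhood of $\xi^{(l)}$ on which $\xi=O(\nu^l)$.

**The cycle.** Let $\xi_j=F^j(\xi)$. At $c=\hat c$ this orbit stays below $\hat\xi<W$. For any fixed $c$ slightly above $\hat c$, it increases and overtakes $W$ in bounded time. So for large $N$ there is a least $c=c_N(\xi)>\hat c$ with $\xi_N=W(\xi,c)$, and $c_N\to\hat c$ uniformly. At this parameter $\xi$ is periodic.

Put $u_j=F(\xi_j)-\xi_j>0$. By the mean value theorem, $u_{j+1}/u_j$ is a value of $F'$ on $[\xi_j,\xi_{j+1}]$. Since $\ln F'$ is Lipschitz on $U\cap[F(0),\infty)$,

$$(F^{j-i})'(\xi_i)\asymp u_j/u_i\qquad(1\le i\le j\le N).$$

Here $u_j=O(1)$ and $u_1\asymp u_N\asymp1$, with constants independent of $l$ and $N$. The chain rule gives, for $j\ge1$,

$$\partial_\xi\xi_j=O(|\xi|),\qquad\partial_c\xi_j\asymp u_j\sum_{i=1}^ju_i^{-1}.\tag{6}$$

Since $|f'|\le4$ and $\nu=4^{-a-3}$, (5) and (6) bound the multiplier of the cycle:

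$$M=\frac{\partial_\xi\xi_N}{\partial_\xi W}=O\big(\nu^l4^{(a+2)l}\big)=O(4^{-l}).$$

Fix $l$ so large that $|M|<1/4$. **The cycle is attracting, uniformly in $N$.**

By (6), $\partial_c\xi_N\to\infty$ and $\partial_c\xi_j=O(\partial_c\xi_N)$. The implicit function theorem shows that $c_N$ is analytic, with

$$c_N'=\frac{(1-M)\,\partial_\xi W}{\partial_c\xi_N-\partial_cW}\ne0,\qquad c_N'\to0.$$

The total derivatives $d\xi_j/d\xi$ are therefore uniformly bounded. For fixed $j$ they converge to their values at $\hat c$.

**The Y return map.** Pull back $V$ near 0 from $X^c$ to $W$ along the branch of Lemma 5. Apply $\varphi^{\xi_j}_{\iota_j}$ for $j=N-1,\dots,0$ in the coordinate $z$, and multiply by $\sigma\varepsilon$. Call the result $G_N(V,\xi)$. The fibre map $R$ once around the cycle, based at $X^c$, satisfies

$$G_N(R(V,\xi),\xi)=P(V,\xi,c_N(\xi)).\tag{7}$$

Uniform contraction and the bounds on $d\xi_j/d\xi$ give three facts.

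- $G_N\to\sigma\varepsilon\kappa_\iota(\xi)$ in $C^1$. The series for the $\xi$-derivative converges termwise and has a geometric majorant.
- $\partial_VG_N$ is nonzero and exponentially small in $N$.
- The first derivatives of $\ln|\partial_VG_N|$ are $O(N)$. It is a sum of $O(N)$ terms with bounded derivatives.

Hence $v(\xi,c_N(\xi))-G_N(0,\xi)$ has a zero $\xi^N\to\xi^{(l)}$, with derivative $\Delta_N$ bounded away from 0. Let $\gamma$ and $A_N$ be the values of $\partial_VG_N(0,\xi)$ and $A$ there. Rescale by

$$V=\frac{\gamma z}{A_N},\qquad R=\frac{\gamma\tilde z}{A_N},\qquad\xi=\xi^N+\frac{\gamma^2\alpha}{A_N\Delta_N}.$$

The function $A_N\gamma^{-2}(G_N-P)$ vanishes at the origin. Since $N\gamma\to0$, its partial derivatives in $(\tilde z,z,\alpha)$ converge to $(1,-2z,-1)$, uniformly on compact sets. So (7) becomes

$$\tilde z=z^2+\alpha+o(1)\quad\text{in }C^1\text{ on compact sets, as }N\to\infty.\tag{8}$$

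These maps are analytic, even, and have negative Schwarzian derivative. Each is a diffeomorphism composed with $z^2$.

Let $\alpha_0\approx-1.54$ be the real root of $\alpha^3+2\alpha^2+2\alpha+2$. For $z^2+\alpha_0$, the third iterate of 0 is the repelling fixed point near $-0.84$. The root is simple, so the crossing has nonzero speed. This crossing persists under (8).

Fix $N$ large and apply (C). For a set of $\alpha$ of positive measure, $R$ has an ergodic absolutely continuous invariant probability $\mathfrak m$ with exponent $\chi>0$. The maps $\alpha\mapsto\xi\mapsto c\mapsto r$ are local diffeomorphisms, so the corresponding fertilities have positive measure. They lie in $(r_1,4)$ if $n$ and $N$ are large.

### F. Initial conditions of positive area

It remains to let X start off the cycle. The argument is of a standard type, going back to Pesin theory (compare [16]).

If X starts within a small $\delta$ of $X^c$, its successive periods give unimodal fibre maps $R_j$. They have critical point 0, and $\|R_j-R\|_{C^2}=O(\delta2^{-j})$.

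Fix $0<\eta<\min(\chi,\ln2)/10$. Write $V_j=R^j(V)$ and $D_j=|(R^j)'(V)|$. By the theorems of Birkhoff and Egorov, there is a compact set $E$ of positive length whose points are $\mathfrak m$-generic, have exponent $\chi$, and satisfy

$$C^{-1}e^{(\chi-\eta)j}\le D_j\le Ce^{(\chi+\eta)j}.$$

Therefore $|R'(V_j)|\ge C^{-2}e^{-2\eta j}$, and $D_j/D_i\le C^2e^{2\eta j}$ for $i\ge j$.

Let $B_j(V)$ be the closed interval of radius $\delta_1e^{-3\eta j}$ about $V_j$, with $\delta\le\delta_1$ small. On it, $R'$ and $R_j'$ equal $R'(V_j)(1+O(\delta_1e^{-\eta j}))$. So derivatives along orbits in these intervals agree, within a factor 2, with those along $(V_j)$.

Take a point within $\delta e^{-5\eta i}$ of $V_i$, and pull it back by either $R$ or the maps $R_j$. By backward induction, its distance from $V_j$ is at most

$$C'\delta e^{2\eta j}\big(e^{-5\eta i}+2^{-j}\big).$$

For $\delta$ much smaller than $\delta_1$, both pull-backs thus stay in the intervals $B_j(V)$.

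Sending the first pull-back to the second defines a map on a neighbourhood of $E$, with derivative at least $1/4$. The map is injective, because a point is determined by its left–right itinerary and its $i$-th image.

Consider the points whose perturbed orbit stays in $B_j(V)$ for all $j\le i$, for some $V\in E$. They form a compact set of length at least $|E|/4$. These sets decrease with $i$, so their intersection also has length at least $|E|/4$. By compactness of $E$, each of its points follows one $V\in E$ forever. It therefore has exponent $\chi$ and distribution $\mathfrak m$.

Fubini's theorem now gives a set of positive area. It lies near $(X,V)=(\sqrt2,0)$, which is inside the population rectangle. If $\Pi$ is the number of generations around the cycle, then on this set

$$\lambda_x=\frac{\ln|M|}{\Pi}<0,\qquad\lambda_y=\frac{\chi}{\Pi}>0.$$

Intermediate generations do not affect the limits, since one-step derivatives are bounded. This proves the theorem. ∎

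## VI. Discussion

No mathematical constraint excludes chaos from the Y chromosomes. The argument of [1] compares the parabolas of single generations, whereas the chaos found here comes from composing them over a cycle of X. By (8), Y reproduces the quadratic family to any prescribed accuracy while X remains on one stable cycle.

The Proposition shows that the state $x=3y$ is attracting for every $r<4$, which is consistent with the negative exponents reported in [1]. At our fertilities it coexists with the chaotic state, so the initial populations decide whether Y is chaotic.

The theorem gives no explicit fertility and no useful lower bound on the measures involved. The least fertility at which Y can be chaotic remains open.

## References

1. M. P. Lobo, E. T. Franco, N. M. Sotomayor and F. R. Costa, *Chaos in the Y-chromosome evolution?*, arXiv:1612.00463.
2. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).
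3. A. S. Pikovsky and P. Grassberger, J. Phys. A **24**, 4587 (1991).
4. M. Baia, F. Bagnoli, T. Matteuzzi and A. Pikovsky, arXiv:2501.12398.
5. T. Caby, M. Gianfelice, B. Saussol and S. Vaienti, *Topological synchronisation or a simple attractor?*, Nonlinearity **36** (2023).
6. M. Gianfelice, arXiv:2405.07661.
7. M. Viana, Publ. Math. IHÉS **85**, 63 (1997).
8. R. Gao and W. Shen, arXiv:1207.2702.
9. S. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).
10. J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).
11. M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981).
12. A. J. Homburg and T. Young, arXiv:math/0105249.
13. W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).
14. Ph. Thieullen, C. Tresser and L.-S. Young, J. Anal. Math. **64**, 121 (1994).
15. G. Keller, Ergodic Theory Dynam. Systems **10**, 717 (1990).
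16. J. C. Alexander, J. A. Yorke, Z. You and I. Kan, Int. J. Bifurcation Chaos **2**, 795 (1992).
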